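\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\calH}{\mathcal H}
\newcommand{\calP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}

\title[The continuous graph homomorphism problem]
{An elementary proof that the continuous graph homomorphism problem
for $\mathbb Z^d$ is $\Sigma^0_1$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Wang's theorem that, for each $d\geq2$, it is
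$\Sigma^0_1$-complete to decide whether the Schreier graph $F(2^{\Z^d})$
has a continuous homomorphism to a given finite graph. We turn any subshift
of finite type into an undirected graph, and show by averaging along periodic
rows that a continuous homomorphism to this graph must respect the lattice
directions. The proof starts from the halting problem, includes the case
$d=2$ of Gao, Jackson, Krohne and Seward, and uses neither homotopy nor the
Twelve Tiles Theorem. The same averaging argument shows that the class of
target graphs shrinks strictly as $d$ grows.
\end{abstract}
\maketitle

\section{Introduction}
Descriptive combinatorics goes back to the work of Kechris, Solecki and
Todorcevic \cite{KST} on Borel chromatic numbers. One of its basic examples
is the Schreier graph $F(2^{\Z^d})$ on the free part of the shift. For
$d\geq2$, this graph has a continuous proper coloring with four colors by
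Gao and Jackson \cite{GJ}, and none with three colors by Gao, Jackson, Krohne
and Seward \cite{GJKS}. The latter authors also considered targets other
than complete graphs. Let $\calH_d$ be the set of finite graphs to which
$F(2^{\Z^d})$ has a continuous homomorphism.

\begin{question}[Gao, Jackson, Krohne and Seward]
How hard is it to decide whether a finite graph belongs to $\calH_d$?
\end{question}

This is a special case of the \emph{continuous subshift problem}. There one
is given a \emph{rule}, that is, a finite list of allowed patterns, and asks
whether the rule is \emph{solvable}: whether some continuous labeling of
$F(2^{\Z^d})$ shows only allowed patterns. By
\cite[Sections 4.2--4.4]{GJKS}, both problems are computable for $d=1$ and
$\Sigma^0_1$-complete for $d=2$. Completeness in higher dimensions is
announced in the introduction of \cite{GJKS} and proved in
\cite[Theorem 1.2]{Wang}. We give a new proof of it.

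\begin{theorem}[Wang; Gao, Jackson, Krohne and Seward for $d=2$]
\label{intro:main}
The set $\calH_d$ is $\Sigma^0_1$-complete for each integer $d\geq2$.
\end{theorem}

Wang keeps the graphs of the planar reduction in \cite{GJKS}, which rests on
the Twelve Tiles Theorem and on reduced homotopy groups. To handle them in
dimension $d$, Wang builds a rectangular cell decomposition of each orbit and
extends Lipschitz maps over its cells, with values in the universal cover of
a Baumslag--Solitar complex. We use different graphs, for which no extension
problem arises. A rule can tell the lattice directions apart, while an
undirected graph apparently cannot. The main point is that this difference
disappears for continuous maps when $d\geq2$.

\begin{theorem}\label{intro:graphs}
Let $d\geq2$. From a rule $\calP$ in dimension $d$ one can compute a finite
simple graph $H_\calP$ such that $\calP$ is solvable if and only if
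$H_\calP\in\calH_d$.
\end{theorem}

For rules, higher dimensions cause no difficulty, because a rule may ignore
all directions but two. The next statement is therefore essentially the planar
result of \cite[Section 4.3]{GJKS}. We give it a direct proof.

\begin{theorem}\label{intro:machines}
Let $d\geq2$. From a Turing machine $T$ one can compute a rule $\calP_T$ in
dimension $d$ which is solvable if and only if $T$ halts on the empty tape.
\end{theorem}

By these two theorems, $T\mapsto H_{\calP_T}$ is a many-one reduction of the
halting problem to $\calH_d$. The set $\calH_d$ is computably enumerable by
Corollary~\ref{cor:ce}. This proves Theorem~\ref{intro:main}.

Several ingredients have earlier sources. Graphs of finite windows occur in
Bernshteyn \cite[Section 5.B]{Bernshteyn} and in \cite[Section 7.2]{Wang},
where they serve to separate $\calH_d$ from $\calH_{d+1}$. That section is the
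work closest to ours. From it we take the two properties of edge directions
in Lemma~\ref{lem:walks}, and the way in which coprime periods and parity
force constant, nonparallel directions. Wang argues on products of twelve-tile
graphs. We argue on a space of colorings, where two periodic slabs can simply
be glued, and we observe that the resulting rigidity encodes arbitrary rules.
Sums along rows are familiar from height function arguments against
$3$-colorings \cite{LCL,GJKS,HSW}, and much more general rigidity theorems for
cocycles are proved in \cite{CT,Schmidt}. In the proof of
Theorem~\ref{intro:machines} we write a halting computation next to every
marker and use a $2$-coloring to exclude unbounded regions. Both ideas appear
in Brandt et al.\ \cite{LCL}.

Section~\ref{sec:prelim} contains known facts, with proofs.
Theorems~\ref{intro:graphs} and~\ref{intro:machines} are proved in
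Sections~\ref{sec:graphs} and~\ref{sec:machines}. Section~\ref{sec:remarks}
gives two consequences that are not needed for the main theorem. Our graphs
depend on $d$, unlike Wang's, and we neither use nor reprove the homotopical
criterion \cite[Theorem 1.4]{Wang}.

This paper was written by an AI model.

\section{Preliminaries}\label{sec:prelim}

\subsection{Actions and rules}
In this section $d\geq1$. We write $e_1,\ldots,e_d$ for the standard basis of
$\Z^d$ and $\|\cdot\|$ for the sup norm, and put
\[
 S_d=\{\pm e_1,\ldots,\pm e_d\},\qquad Q_r=\{u\in\Z^d:\|u\|\leq r\}.
\]
Intervals, rectangles and cubes consist of lattice points, and their sides
are measured by counting points. Finite sets are discrete, and graphs are
simple and undirected.

A \emph{$\Z^d$-space} is a zero-dimensional Polish space with a continuous
action of $\Z^d$. Maps on $\Z^d$ are shifted by $(g\cdot x)(u)=x(u+g)$. The
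points of $2^{\Z^d}$ with trivial stabilizer form the $\Z^d$-space
$X_d=F(2^{\Z^d})$. The Schreier graph of a $\Z^d$-space has the edges
$\{z,e_i\cdot z\}$.

A \emph{rule} consists of a finite set $A$, an integer $k\geq2$ and a set
$\calP\subseteq A^{Q_k}$. A \emph{solution} of $\calP$ on a $\Z^d$-space $Z$
is a continuous map $c:Z\to A$ whose \emph{window} $(c(u\cdot z))_{u\in Q_k}$
lies in $\calP$ for every $z\in Z$. The rule is \emph{solvable} if it has a
solution on $X_d$. Solutions pull back along continuous equivariant maps.
The continuous homomorphisms to a finite graph $H$ are the solutions of a
rule that can be computed from $H$.

\subsection{Greedy colorings}
Let $D=-D$ be a finite subset of $\Z^d$ containing $0$. The \emph{$D$-graph}
on a subset of a $\Z^d$-space joins distinct points $z,z'$ when
$z'\in D\cdot z$. Its degrees are less than $|D|$. The following lemma is the
usual continuous form of \cite[Proposition 4.6]{KST}.

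\begin{lemma}\label{lem:clopen}
Let $U$ be a clopen subset of a $\Z^d$-space in which no nonzero element of
$D$ has a fixed point. If the $D$-graph on $U$ has all degrees less than $N$,
then it has a continuous proper $N$-coloring whose first color class is a
maximal independent set.
\end{lemma}

\begin{proof}
Each point has an independent clopen neighborhood, so $U$ is a disjoint union
of independent clopen sets $U_0,U_1,\ldots$. Treat these sets in order, and
give each point the least color not yet used on its neighbors. By induction
the coloring is continuous on each $U_n$. A point that does not receive the
first color has a neighbor that does.
\end{proof}

For $r\geq1$, call a partial map from $\Z^d$ to $\{1,\ldots,|Q_r|\}$
\emph{$r$-proper} if it gives different colors to distinct sites at distance
at most $r$. The total $r$-proper maps form a compact $\Z^d$-space
$Y_r=Y_{d,r}$, in which no nonzero element of $Q_r$ has a fixed point.
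Unlike $X_d$, it has many periodic points.

\begin{lemma}\label{lem:extend}
Let $\Lambda$ be a subgroup of $\Z^d$ with $\Lambda\cap Q_r=\{0\}$. Every
$\Lambda$-invariant $r$-proper partial map, including the empty one, extends
to a point of $Y_r$ fixed by $\Lambda$.
\end{lemma}

\begin{proof}
Color the remaining cosets one at a time, giving $u+\Lambda$ a color that
does not yet occur on $u+Q_r$.
\end{proof}

\subsection{Passing to a compact space}
The next proposition is a form of a theorem of Bernshteyn and, independently,
Seward; see \cite[Theorems 1.12 and 1.14]{Bernshteyn}. We prove it by pasting
together pieces of a hyperaperiodic point, following the method of
\cite{GJKS} and \cite[Section 7]{GR}.

\begin{proposition}\label{prop:compact}
A rule is solvable if and only if it has a solution on $Y_r$ for some $r$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:clopen} gives a continuous proper $|Q_r|$-coloring $\kappa$ of
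the $Q_r$-graph on $X_d$. The map $x\mapsto(\kappa(u\cdot x))_{u\in\Z^d}$ pulls
any solution on $Y_r$ back to $X_d$.

For the converse, choose $\theta\in\R^d$ with $1,\theta_1,\ldots,\theta_d$
rationally independent, and put
$\xi(u)=\lfloor2\langle\theta,u\rangle\rfloor\bmod2$. Let $g\neq0$. Then
$\xi(u)\neq\xi(u+g)$ whenever $\langle\theta,u\rangle$ lies in a certain
nonempty open arc of $\R/\Z$, and every sufficiently long progression with
difference $\theta_1$ meets this arc. So there is an $\ell_g$ such that every
cube of side $\ell_g$ contains sites $u,u+g$ with $\xi(u)\neq\xi(u+g)$. Fix a
cube $B_g$ of side $(3^d+1)\ell_g$, and define the clopen set
\[
 V_g=\{x\in2^{\Z^d}:x(u)\neq x(u+g)\text{ for some }u\in B_g\}.
\]
The intersection $K=\bigcap_{g\neq0}V_g$ is a compact subset of $X_d$.

For each $r$, take a clopen maximal independent set $M$ of the $Q_r$-graph on
$Y_r$, and call $a\in\Z^d$ a \emph{marker} of $y$ if $a\cdot y\in M$. Define a
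continuous equivariant map $\pi_r:Y_r\to2^{\Z^d}$ by
\[
 \pi_r(y)(u)=\xi(u-a),
\]
where $a$ is the lexicographically least marker of $y$ in $u+Q_r$.

We claim that $\pi_r(Y_r)\subseteq V_g$ once $r\geq(3^d+1)\ell_g$. The cube
$B_g+Q_r$ has side at most $3r$, so it contains at most $3^d$ markers $a$ of a
given $y$. Each of the cubes $a+Q_r$ is wider than $B_g$, so its faces cut
$B_g$ at most once in each coordinate. Hence $B_g$ contains a cube of side
$\ell_g$ that lies inside or outside each $a+Q_r$. On this cube $\pi_r(y)$
agrees with a single translate of $\xi$, which proves the claim.

Now let $c$ be a solution of $\calP\subseteq A^{Q_k}$ on $X_d$. Disjoint
compact sets can be separated by clopen sets, so the restriction of $c$ to
$Q_k\cdot K$ extends to a continuous map $\tilde c:2^{\Z^d}\to A$. The points
at which the window of $\tilde c$ lies in $\calP$ form an open set containing
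$K$. By compactness this set contains the intersection of finitely many $V_g$,
and hence contains $\pi_r(Y_r)$ for large $r$. For such $r$, the map
$\tilde c\circ\pi_r$ is a solution on $Y_r$.
\end{proof}

\begin{corollary}\label{cor:ce}
The set of solvable rules and the set $\calH_d$ are computably enumerable.
\end{corollary}

\begin{proof}
A continuous map $Y_r\to A$ depends only on the coordinates in some $Q_R$,
so it is given by a finite table. By Lemma~\ref{lem:extend}, the restrictions
of points of $Y_r$ to $Q_{R+k}$ are exactly the $r$-proper maps on this cube.
Inspecting these finitely many maps decides whether the table is a solution.
Now run through all $r$, $R$ and tables.
\end{proof}

\section{Window graphs and rigid edge directions}\label{sec:graphs}

The vertices of $H_\calP$ will be the allowed windows, decorated with names
that distinguish their sites. The names give each edge a direction. We then
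show that a continuous homomorphism has to follow these directions, up to a
symmetry of the lattice.

Let $\calP\subseteq A^{Q_k}$ be a rule in dimension $d\geq1$. A vertex of
$H_\calP$ is an injective map
\[
 p:Q_k\to A\times\{1,\ldots,|Q_{2k}|\}
\]
whose $A$-component belongs to $\calP$. For $s\in S_d$, write $p\step{s}q$ if
\[
 q(u)=p(u+s)\qquad\text{whenever }u,u+s\in Q_k.
\]
This is equivalent to $q\step{-s}p$. Join $p$ and $q$ if $p\step{s}q$ for some
$s\in S_d$. Since $q(0)=p(s)$ and $p$ is injective, there are no loops and $s$
is unique. We call $s$ the \emph{direction} of $(p,q)$.

\begin{lemma}\label{lem:walks}
Suppose that $p\step{s}q\step{t}w$ and $p\step{s'}q'\step{t'}w$. Then:
\begin{enumerate}
\item $s+t=s'+t'$;
\item if $s=t=s'=t'$, then $q=q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $k\geq2$, we have $p(s+t)=w(0)=p(s'+t')$, and injectivity gives (1). For (2),
let $u\in Q_k$. If $u+s\in Q_k$, then $q(u)=p(u+s)=q'(u)$. Otherwise
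$u-s\in Q_k$, and $q(u)=w(u-s)=q'(u)$.
\end{proof}

The main theorem needs only the case $m=d$ of the next lemma.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $m\geq2$, and let $f:Y_{m,r}\to H_\calP$ be a continuous homomorphism.
There are $s_1,\ldots,s_m\in S_d$, with $s_i\neq\pm s_j$ for $i\neq j$, such that
\[
 f(y)\step{s_i}f(e_i\cdot y)\qquad(y\in Y_{m,r},\ 1\leq i\leq m).
\]
\end{lemma}

\begin{proof}
Let $\omega_i(y)$ be the direction of $(f(y),f(e_i\cdot y))$. By compactness
there is an $R$ such that every $\omega_i(y)$ depends only on the values $y(u)$
with $\|u\|\leq R$. Put $L=2R+r+1$. Lemma~\ref{lem:walks}(1) gives
\begin{equation}\label{eq:square}
 \omega_i(e_j\cdot y)-\omega_i(y)=\omega_j(e_i\cdot y)-\omega_j(y).
\end{equation}
Fix $i$, and choose $j\neq i$. Call $y$ \emph{periodic}, with period $n\geq1$,
if $ne_i\cdot y=y$. Its \emph{slope} is
\[
 \sigma(y)=\frac1n\sum_{t=0}^{n-1}\omega_i(te_i\cdot y),
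\]
which does not depend on the choice of the period.

\smallskip\noindent
\emph{All periodic points have the same slope.}
When \eqref{eq:square} is summed over one period, its right side telescopes to
zero. Thus $\sigma(e_j\cdot y)=\sigma(y)$. Also, $\sigma(y)$ depends only on the
restriction of $y$ to the slab $W=\{u:|u_j|\leq R\}$. Let $y,y'$ be periodic,
and take a common period $n>r$. The slabs $W$ and $W+Le_j$ are more than $r$
apart. So Lemma~\ref{lem:extend} gives a point $y''$ of period $n$ such that
$y''$ agrees with $y$ on $W$, and $Le_j\cdot y''$ agrees with $y'$ on $W$. Then
\[
 \sigma(y)=\sigma(y'')=\sigma(Le_j\cdot y'')=\sigma(y').
\]
Let $s_i$ be the common slope.

\smallskip\noindent
\emph{The map $\omega_i$ is constant.}
By Lemma~\ref{lem:extend}, every $n>r$ is the period of some point, so $ns_i$
is a sum of $n$ elements of $S_d$. Two consecutive values of $n$ show that
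$s_i\in\Z^d$. For odd $n$ the coordinate sum of $ns_i$ is odd, so $s_i\neq0$.
Hence $s_i$ has Euclidean length at least one. An average of unit vectors has
length less than one unless they all coincide. Therefore
$\omega_i(y)=s_i\in S_d$ for every periodic $y$. For an arbitrary $y$, repeat
its restriction to $\{u:\|u\|\leq R\}$ with period $Le_i$, and extend the result
to a periodic point by Lemma~\ref{lem:extend}. This does not change $\omega_i$,
so again $\omega_i(y)=s_i$.

\smallskip\noindent
\emph{No two directions are parallel.}
Suppose that $s_j=\eps s_i$, where $i\neq j$ and $\eps=\pm1$. The two walks from
$f(y)$ to $f((e_i+\eps e_j)\cdot y)$, through $f(e_i\cdot y)$ and through
$f(\eps e_j\cdot y)$, use only the direction $s_i$. By
Lemma~\ref{lem:walks}(2) their middle vertices agree. As $y$ is arbitrary,
$f$ is invariant under $v=e_i-\eps e_j$. Since $\|e_i+rv\|=r+1$,
Lemma~\ref{lem:extend} gives a point $y$ fixed by $e_i+rv$. Then
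$f(e_i\cdot y)=f((e_i+rv)\cdot y)=f(y)$, although $H_\calP$ has no loops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:graphs}]
The graph $H_\calP$ is computable from the rule. Suppose that $c$ is a solution
of $\calP$ on $X_d$. By Lemma~\ref{lem:clopen}, take a continuous proper
$|Q_{2k}|$-coloring $\kappa$ of the $Q_{2k}$-graph on $X_d$, and put
\[
 f(x)(u)=\bigl(c(u\cdot x),\kappa(u\cdot x)\bigr)\qquad(u\in Q_k).
\]
Then $f$ is continuous, each $f(x)$ is a vertex, and
$f(x)\step{e_i}f(e_i\cdot x)$. So $H_\calP\in\calH_d$.

Conversely, let $H_\calP\in\calH_d$. Proposition~\ref{prop:compact} gives a
continuous homomorphism $f:Y_r\to H_\calP$, and Lemma~\ref{lem:rigid} gives
$s_1,\ldots,s_d$. The linear map $\beta$ with $\beta e_i=s_i$ is a signed
permutation of the coordinates. Hence $y\mapsto y\circ\beta$ is a homeomorphism
of $Y_r$, and $(s_i\cdot y)\circ\beta=e_i\cdot(y\circ\beta)$. The map
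$h(y)=f(y\circ\beta)$ therefore satisfies
\[
 h(y)\step{s}h(s\cdot y)\qquad(y\in Y_r)
\]
for $s=s_1,\ldots,s_d$ and, by reversing edges, for all $s\in S_d$. In other
words, $h(y)(u+s)=h(s\cdot y)(u)$ whenever $u,u+s\in Q_k$. Induction on
$|u_1|+\cdots+|u_d|$ gives
\[
 h(y)(u)=h(u\cdot y)(0)\qquad(y\in Y_r,\ u\in Q_k).
\]
Let $c(y)$ be the $A$-component of $h(y)(0)$. The window of $c$ at $y$ is the
$A$-component of the vertex $h(y)$, so it belongs to $\calP$. Thus $c$ is a
solution on $Y_r$, and $\calP$ is solvable by Proposition~\ref{prop:compact}.
\end{proof}

\section{Halting computations in finitely many layers}\label{sec:machines}

The rule $\calP_T$ will ask that every point be covered, in one of $25$ layers,
by a checkered rectangle displaying the computation of $T$. If $T$ halts,
markers provide such a cover. If $T$ does not halt, the rectangles have to be
unbounded, and an unbounded checkerboard cannot have odd periods.

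We use deterministic machines whose tape is infinite to the right. The head
starts on the first cell of an empty tape and never moves left from that cell,
and a halting configuration does not change. Any machine can be computably put
in this form. Let $\Gamma$ be the finite set of cell contents; a content is a
tape symbol, together with the state if the head is present. The next content
of a cell is a function of the current contents of that cell and its two
neighbors.

A \emph{layer} is a map $\Z^2\to(\Gamma\times\{0,1\})\cup\{\#\}$ with the
following properties. Call a site \emph{occupied} if its value is not $\#$, so
that it has a content and a bit. At every occupied site $u$ we require:
\begin{enumerate}
\item if a diagonal neighbor of $u$ is occupied, so is the whole $2\times2$
square containing the two sites;
\item the occupied horizontal and vertical neighbors of $u$ have the bit
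opposite to that of $u$;
\item if $u-e_2$ is unoccupied, then $u$ is an empty tape cell, which holds the
head in its initial state if $u-e_1$ is unoccupied and holds no head otherwise;
\item if $u-e_2$ is occupied, then the content of $u$ is the one that $T$
computes from $u-e_2$ and its two horizontal neighbors, with $\#$ read as an
empty cell without the head;
\item if $u$ holds the head in a nonhalting state, then $u+e_2$ is occupied, and
so is the horizontal neighbor of $u$ to which the head is about to move.
\end{enumerate}
These conditions involve only $u$ and its eight neighbors. A \emph{block} is a
layer whose occupied sites form a nonempty finite rectangle.

\begin{lemma}\label{lem:block}
A block exists if and only if $T$ halts.
\end{lemma}

\begin{proof}
If $T$ halts, stack its successive configurations, restricted to the cells
visited during the computation, and add a checkerboard of bits. Conversely,
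consider a block of width $w$. By (3)--(5) and induction, its rows show, from the
bottom up, the first $w$ cells of the successive configurations of $T$, and each
row contains the head. By (5), the state in the top row is halting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:machines}]
Identify $\Z^2$ with $\Z e_1+\Z e_2\subseteq\Z^d$. The alphabet of $\calP_T$
consists of all $25$-tuples over $(\Gamma\times\{0,1\})\cup\{\#\}$ except
$(\#,\ldots,\#)$. A pattern on $Q_2$ is allowed if each of its $25$ coordinates
in which the origin is occupied satisfies (1)--(5) there. Thus a solution is a
continuous map $c=(c_1,\ldots,c_{25})$ into this alphabet such that
$(c_l(u\cdot z))_{u\in\Z^2}$ is a layer for all $l$ and $z$.

\smallskip\noindent
\emph{From a solution to a block.}
If $\calP_T$ is solvable, it has a solution on some $Y_r$ by
Proposition~\ref{prop:compact}. Take an odd $n>r$ and, by
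Lemma~\ref{lem:extend}, a point of $Y_r$ fixed by $n\Z^d$. One of the $25$ layers
at this point has an occupied site. This layer is invariant under $ne_1$ and
$ne_2$, so by (2) no row or column has $n+1$ consecutive occupied sites.
Hence there is a finite rectangle $B$ of occupied sites that is maximal under
inclusion. If a site outside $B$ touching it, possibly at a corner, were
occupied, then repeated use of (1) would show that all sites along one side of
$B$ are occupied, contrary to maximality. So $B$ is surrounded by $\#$. Erasing
everything outside $B$ leaves a block, and $T$ halts.

\smallskip\noindent
\emph{From a block to a solution.}
If $T$ halts, take a block occupying a rectangle $B$ of size $w\times h$. Put
$a=\lceil w/2\rceil$, $b=\lceil h/2\rceil$ and
\[
 D=[1-a,a-1]\times[1-b,b-1],\qquad D'=[-2a,2a]\times[-2b,2b].
\]
Translate the block so that $D\subseteq B$. By Lemma~\ref{lem:clopen}, the
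$D$-graph on $X_d$ has a clopen maximal independent set $M$. Maximality gives
$B\cdot M=X_d$.

The set $D'$ is covered by $25$ rectangles of size $a\times b$. For $x\in M$, each
of them contains at most one $u$ with $u\cdot x\in M$, and one such $u$ is $0$.
So the $D'$-graph on $M$ has degrees at most $24$, and Lemma~\ref{lem:clopen}
splits $M$ into clopen sets $M_1,\ldots,M_{25}$ that are independent in this graph.

For $x\in M_l$ and $u\in B$, let $c_l(u\cdot x)$ be the value of the block at $u$.
Let $c_l$ be $\#$ elsewhere. Since $w\leq2a$ and $h\leq2b$, two copies $B\cdot x$
and $B\cdot x'$, with distinct $x,x'\in M_l$ in one $\Z^2$-orbit, neither overlap
nor touch, even at a corner. Hence $c_l$ is well defined and continuous, and each
occupied site sees the same eight neighbors as in the block. As $B\cdot M=X_d$,
every point is occupied in some coordinate. So $(c_1,\ldots,c_{25})$ is a solution.
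\end{proof}

\section{Two further consequences}\label{sec:remarks}

For $d<m$, extend each $x\in X_d$ by zero from $\Z^d$ to $\Z^m$. Since $x$ is not
identically zero, every period of the extension lies in $\Z^d$, and is therefore
trivial. This defines a continuous $\Z^d$-equivariant map $X_d\to X_m$. In
particular, $\calH_m\subseteq\calH_d$.

\subsection{Separating the dimensions}
Lemma~\ref{lem:rigid} also gives a short proof of
\cite[Proposition 7.7]{Wang} in the following form.

\begin{proposition}[Wang]
For every $d\geq1$, we have $\calH_{d+1}\subsetneq\calH_d$.
\end{proposition}

\begin{proof}
In dimension $d$, let $\calP=A^{Q_2}$ with $|A|=1$. The first paragraph of the
proof of Theorem~\ref{intro:graphs} is valid for all $d\geq1$, and gives
$H_\calP\in\calH_d$. If $H_\calP$ belonged to $\calH_{d+1}$, then
Proposition~\ref{prop:compact} and Lemma~\ref{lem:rigid} would produce $d+1$
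pairwise nonparallel elements of $S_d$.
\end{proof}

\subsection{A direct reduction from the plane}
A reader who accepts the planar case \cite[Theorem 4.4.1]{GJKS} of
Theorem~\ref{intro:main} can replace Section~\ref{sec:machines} by the following
observation. It uses \cite[Theorem 1.12]{Bernshteyn}, which says that a solvable
rule has a solution on every free $\Z^d$-space.

\begin{proposition}
For every $d\geq2$, the set $\calH_2$ is many-one reducible to $\calH_d$.
\end{proposition}

\begin{proof}
Given $H$, let $\calP$ be the rule in dimension $d$ which asks that $c(x)$ be
adjacent in $H$ to $c(e_1\cdot x)$ and $c(e_2\cdot x)$. If $H\in\calH_2$, then
$\calP$ is solvable, because $X_d$ is a free $\Z^2$-space. If $\calP$ is solvable,
then composition with the map $X_2\to X_d$ shows that $H\in\calH_2$. By
Theorem~\ref{intro:graphs}, the map $H\mapsto H_\calP$ is the required reduction.
\end{proof}

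\begin{thebibliography}{99}

\bibitem{Bernshteyn}
A.~Bernshteyn,
\emph{Probabilistic constructions in continuous combinatorics and a bridge to
distributed algorithms},
Adv. Math. \textbf{415} (2023), 108895; arXiv:2102.08797.

\bibitem{LCL}
S.~Brandt, J.~Hirvonen, J.~H.~Korhonen, T.~Lempi\"ainen,
P.~R.~J.~\"Osterg{\aa}rd, C.~Purcell, J.~Rybicki, J.~Suomela and P.~Uzna\'nski,
\emph{LCL problems on grids},
Proc. ACM Symposium on Principles of Distributed Computing, 2017, 101--110;
arXiv:1702.05456.

\bibitem{CT}
N.~Chandgotia and A.~Thorat,
\emph{Finitely dependent processes on subshifts},
preprint, 2026; arXiv:2605.02226.

\bibitem{GJ}
S.~Gao and S.~Jackson,
\emph{Countable abelian group actions and hyperfinite equivalence relations},
Invent. Math. \textbf{201} (2015), 309--383.

\bibitem{GJKS}
S.~Gao, S.~Jackson, E.~Krohne and B.~Seward,
\emph{Continuous combinatorics of abelian group actions},
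Mem. Amer. Math. Soc. \textbf{311} (2025), no.~1573; arXiv:1803.03872.

\bibitem{GR}
J.~Greb\'ik and V.~Rozho\v{n},
\emph{Local problems on grids from the perspective of distributed algorithms,
finitary factors, and descriptive combinatorics},
Adv. Math. \textbf{431} (2023), 109241; arXiv:2103.08394.

\bibitem{HSW}
A.~E.~Holroyd, O.~Schramm and D.~B.~Wilson,
\emph{Finitary coloring},
Ann. Probab. \textbf{45} (2017), 2867--2898.

\bibitem{KST}
A.~S.~Kechris, S.~Solecki and S.~Todorcevic,
\emph{Borel chromatic numbers},
Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{Schmidt}
K.~Schmidt,
\emph{The cohomology of higher-dimensional shifts of finite type},
Pacific J. Math. \textbf{170} (1995), 237--269.

\bibitem{Wang}
R.~Wang,
\emph{Continuous graph homomorphisms of higher dimensional abelian group actions},
preprint, 2026; arXiv:2609.39824.

\end{thebibliography}
\end{document}
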